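\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Optimal Budgets for Experimental Design with Knapsack Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give deterministic algorithms for experimental design in $\R^d$ without repetition. They strengthen the main theorem of Lau and Zhou on knapsack constraints, and they solve the open problem posed in the same paper.
\begin{itemize}
\item For combinatorial algorithms, we show that Fedorov's exchange method, run on a modified objective, needs no assumption on the condition number. It gives a $(1+\eps)$-approximation with budget $O(d/\eps)$ for A-design and $O(d/\eps^2)$ for E-design.
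\item For rounding algorithms, we obtain a $(1+\eps)$-approximation for D/A-design that satisfies $m$ knapsack constraints simultaneously, once every budget is at least a constant times
\[
\frac d\eps+\min\Big\{\frac{\sqrt m}{\eps},\ \frac{\log(2+\eps^2m)}{\eps^2}\Big\}
\]
in units of the largest cost. For A-design this matches the integrality gap in all three parameters. The algorithm extends to E-design and all $p$-norm objectives. For A-design with one cardinality constraint $b\ge d$, we show that the integrality gap is exactly $b/(b-d+1)$.
\end{itemize}
\end{abstract}

\section{Introduction}

An instance of experimental design consists of nonzero vectors $u_1,\dots,u_n$ that span $\R^d$. The task is to select a set $S\subseteq[n]$ for which $Z_S=\sum_{i\in S}u_iu_i^\top$ is large. We measure this by minimizing $\Phi_p(Z)=\big(\frac1d\tr Z^{-p}\big)^{1/p}$, which is infinite for singular $Z$. The classical criteria are three values of $p\in[0,\infty]$:
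\begin{itemize}
\item D-design: $\Phi_0(Z)=\det(Z)^{-1/d}$.
\item A-design: $\Phi_1(Z)=\frac1d\tr Z^{-1}$.
\item E-design: $\Phi_\infty(Z)=1/\lambda_{\min}(Z)$.
\end{itemize}
Each vector may be used at most once. This includes the setting with repetition, since the input may contain copies. The selection must obey $m$ knapsack constraints, with costs $c_j\in\R^n_+$ and budgets $b_j$. A cardinality constraint $|S|\le b$ is the simplest case. We compare our solutions with the convex relaxation
\begin{equation}\label{eq:cp}
\CP=\min\Big\{\Phi_p(X)\ :\ X=\sum_{i=1}^n x_iu_iu_i^\top,\quad x\in[0,1]^n,\quad \inner{c_j}{x}\le b_j\text{ for }j\in[m]\Big\}.
\end{equation}

\subsection{Our Results}

Our starting point is the local search framework of Lau and Zhou~\cite{LZb}, which covers both combinatorial and rounding algorithms. We improve both kinds. The main result is Theorem~\ref{t:main}.

\subsubsection{Combinatorial Algorithms}

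Fedorov's exchange method~\cite{Fed} keeps a set of $b$ vectors and swaps one vector at a time. The guarantees in~\cite{LZb} need $b=\Omega(d\sqrt\kappa/\eps)$ for A-design and $b=\Omega(d\sqrt\kappa/\eps^2)$ for E-design, where $\kappa$ is the condition number of an optimal solution. That paper asks for combinatorial algorithms that work on all inputs. The next two theorems provide them. Neither algorithm solves a convex program.

\begin{theorem}\label{t:A}
Let $b>4d$ and $\delta\in(0,1)$. An exchange algorithm finds, in time polynomial in the input size and $1/\delta$, a set $S$ of $b$ vectors with
\[
\Phi_1(Z_S)\le(1+\delta)\cdot\frac{b}{b-4d}\cdot\CP .
\]
In particular, it gives a $(1+\eps)$-approximation for A-design when $b\ge 12d/\eps$ and $\eps\in(0,1)$.
\end{theorem}

\begin{theorem}\label{t:E}
Let $b>d\ge2$. An exchange algorithm finds in polynomial time a set $S$ of $b$ vectors such that every feasible fractional solution $X$ satisfies
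\[
\lambda_{\min}(Z_S)\ge\Big(1-\sqrt{\tfrac{d-1}{b+1}}\Big)^2\lambda_{\min}(X).
\]
In particular, the factor is at least $1-\eps$ when $b\ge4d/\eps^2$.
\end{theorem}

Lau, Wang and Zhou~\cite{LWZb} obtained the slightly smaller factor $(1-\sqrt{(d-1)/b})^2$ by rounding with interlacing polynomials. Their result requires repetition, and they left the setting without repetition open.

\subsubsection{Rounding Algorithms for Convex Programming Relaxations}

The main theorem of~\cite{LZb} concerns D/A-design with budgets $b_j\ge2d\norm{c_j}_\infty/\eps$. It gives a $(1+O(\eps))$-approximation with probability $1-O\big((d^2+m)^2\eps^{-2}e^{-\Omega(\sqrt d)}\big)$, and each individual constraint holds with probability $1-e^{-\Omega(\eps d)}$. Thus $d$ has to be large, and a union bound yields a feasible solution only when $\log m=O(\eps d)$.

We remove these restrictions and find the correct dependence on $m$. Define
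\[
h=h(m,\eps):=\min\Big\{\sqrt m,\ \frac{\log(2+\eps^2m)}{\eps}\Big\}.
\]
Let $\Delta\ge1$ be an upper bound on the number of constraints in which any one vector has nonzero cost.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $p\in[0,\infty]$, $\eps\in(0,1)$ and $q=\min\{\max\{p,1\},1/\eps\}$. Suppose that
\[
b_j\ \ge\ C\cdot\frac{qd+\min\{h,\Delta\}}{\eps}\cdot\norm{c_j}_\infty\qquad\text{for all }j\in[m].
\]
Then a deterministic polynomial time algorithm finds a set $S$ that satisfies all $m$ constraints and has $\Phi_p(Z_S)\le(1+\eps)\cdot\CP$.
\end{theorem}

For D/A-design we have $q=1$. Whenever the union bound above applies, $h=O(d)$, so we recover that guarantee deterministically, up to the constant. Budgets of order $d\norm{c_j}_\infty/\eps$ now also suffice for any $m\le d^2$, for every $d$ and $\eps$. At $\eps=1/d$, for example, the number of constraints covered rises from $O(1)$ to $d^2$. The next theorem shows that no rounding algorithm for~\eqref{eq:cp} has a better threshold for A-design in terms of $d$, $m$ and $\eps$.

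\begin{theorem}\label{t:gap}
There is a constant $c>0$ such that, for all $d,m\ge1$ and $0<\eps<c$, some instance of A-design with at most $m$ constraints has $b_j\ge c(d+h)\norm{c_j}_\infty/\eps$ for all $j$, while every feasible set has value larger than $(1+\eps)\cdot\CP$. If $h\ge d/2$, the same holds for every objective $\Phi_p$.
\end{theorem}

For one cardinality constraint we also determine the constant.

\begin{theorem}\label{t:exact}
For every $b\ge d$ and $\delta\in(0,1)$, a deterministic algorithm finds, in time polynomial in the input size and $1/\delta$, a set $S$ of $b$ vectors with
\[
\Phi_1(Z_S)\le(1+\delta)\cdot\frac{b}{b-d+1}\cdot\CP.
\]
\end{theorem}

Nikolov, Singh and Tantipongpipat~\cite{NST} achieved this ratio with repetition, and proved that the integrality gap is at least $b/(b-d+1)$ in both settings. Hence the gap without repetition is exactly $b/(b-d+1)$.

\subsubsection{Some Applications}

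{\bf Group Quotas:} Partition constraints have $\Delta=1$. Theorem~\ref{t:main} gives a $(1+\eps)$-approximation for D/A-design when all quotas are $\Omega(d/\eps)$, and for E-design when they are $\Omega(d/\eps^2)$, however many groups there are. The same holds for a constant number of overlapping partitions. With quotas equal to one, A/E-design is NP-hard to approximate within $2^{\mathrm{poly}(d)}$~\cite{BX}.

\medskip\noindent
{\bf Network Design:} On a graph with $N$ vertices, minimizing total effective resistance is an A-design problem and maximizing algebraic connectivity is an E-design problem, with $d=N-1$. For the first, budgets $\Omega(N\norm{c_j}_\infty/\eps)$ now allow $N^2$ simultaneous cost constraints. For the second, Theorem~\ref{t:E} is a combinatorial $(1-\eps)$-approximation for $b\ge4N/\eps^2$ edges. Unlike the corresponding result in~\cite{LZb}, it assumes nothing about the optimal value.

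\subsection{Techniques}

{\bf Previous Techniques:} The algorithms in~\cite{AZLSW,LZa,LZb,LWZa} compare the gain from adding a vector with the loss from removing one. They control the smallest eigenvalue through a shifted inverse, as in~\cite{BSS}. Knapsack constraints are preserved by sampling the exchanges at random, so the error in each constraint is governed by a concentration inequality.

\medskip\noindent
{\bf Analysis of Combinatorial Algorithms:} The condition number enters~\cite{LZb} through unselected vectors $u$ for which $u^\top Z_S^{-1}u$ is large. Adding such a vector may barely improve the A-design objective, but it increases the determinant substantially. We therefore add a small log-determinant term to the objective. For E-design we run the D-design exchange method on $Z_S-\ell I$, and sum the local optimality conditions as in~\cite{MSTX}.

\medskip\noindent
{\bf Analysis of Rounding Algorithms:} To beat concentration we use a discrepancy walk~\cite{LM}. The bounds $\sqrt m$ and $\Delta$ come from Spencer~\cite{Spe} and Beck and Fiala~\cite{BF}. Our handling of the linear constraints adapts the multiplicative weights of~\cite{LRR}, with a variance term as in~\cite{BLV}.

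The walk either sends a coordinate to an endpoint or moves in a direction where a concave term offsets the convexity of the matrix inverse. This dichotomy also drives the Kadison--Singer algorithm of Ezeunala and Jiang~\cite{EJ}, and a concave regularizer guides the rounding in~\cite{BLSX}. What is new here is an explicit potential that equals the design objective up to an additive $O(d)$ and that \emph{pays for the length} of each endpoint move. This gives one inequality that bounds the sum of the loss in the objective and the error in the constraints (Theorem~\ref{t:round}). It needs neither short vectors nor a separate phase for the smallest eigenvalue.

Theorem~\ref{t:exact} uses the proportional volume sampling of~\cite{NST}. The new step is to fit the sampling weights to sets of size $b-d+1$, although the output has size $b$.

\subsection{Previous Work}

{\bf D-design and A-design:} Without repetition, a $(1+\eps)$-approximation for $b=\Omega(d/\eps+\eps^{-2}\log\eps^{-1})$ was given in~\cite{SX} for D-design and in~\cite{NST} for A-design. The second term was removed in~\cite{LZb} unless $\eps$ is exponentially small in $\sqrt d$. Madan, Singh, Tantipongpipat and Xie~\cite{MSTX} analyzed the exchange method for D-design. They also showed that it has arbitrarily bad local optima for A-design, and gave a combinatorial algorithm for A-design with repetition when $b=\Omega(d/\eps^4)$.

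\medskip\noindent
{\bf E-design and $p$-norms:} The budget $O(d/\eps^2)$ for E-design is due to Allen-Zhu, Li, Singh and Wang~\cite{AZLSW}. Lau, Wang and Zhou~\cite{LWZa} obtained the budget $O(qd/\eps)$ for $p\ge1$. Their algorithm is randomized, with failure probabilities similar to those in~\cite{LZb}.

\medskip\noindent
{\bf Experimental design with additional constraints:} Knapsack constraints with budgets $\Omega(d\norm{c_j}_\infty/\eps^2)$ were treated in~\cite{LZa}. Bansal, Li, Singh and Xu~\cite{BLSX} recently gave a constant factor approximation for $\Phi_0$ under any matroid constraint. Two-sided spectral rounding is now algorithmic~\cite{EJ}, and a version with side constraints appears in~\cite{AS}. The error in these Kadison--Singer bounds depends on the lengths of the normalized vectors, whereas our guarantees hold for arbitrary vectors.

\section{Preliminaries}

\subsection{Linear Algebra}

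We write $\inner AB=\tr(AB)$ for symmetric matrices, and $A\circ B$ for the entrywise product. If $A,B\succeq0$, then $A\circ B\succeq0$. Running times are measured in real arithmetic, with elementary functions, univariate root finding and symmetric eigendecomposition as primitives. As usual, \eqref{eq:cp} can be solved to any relative accuracy in polynomial time.

Let $M\succ0$ and $R=M^{-1}$. The matrix $M+tvv^\top$ is positive definite exactly when $1+tv^\top Rv>0$. We use the standard identities
\begin{align}
(M+tvv^\top)^{-1}&=R-\frac{t\,Rvv^\top R}{1+t\,v^\top Rv},\label{eq:sm}\\
\det(M-uu^\top+vv^\top)&=\det(M)\cdot\big((1-u^\top Ru)(1+v^\top Rv)+(u^\top Rv)^2\big).\label{eq:det}
\end{align}
The following dimension count is common in discrepancy theory.

\begin{lemma}\label{l:sub}
Let $Q\succeq0$ be a $k\times k$ matrix, and let $D$ be diagonal with $Q_{ii}\le D_{ii}/8$ for all $i$. Then one can compute a subspace of codimension at most $k/8$ on which $\xi^\top Q\xi\le\xi^\top D\xi$.
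\end{lemma}
\begin{proof}
If $D_{ii}=0$, then row $i$ of $Q$ vanishes and the coordinate can be ignored. On the other coordinates, $D^{-1/2}QD^{-1/2}$ is positive semidefinite with trace at most $k/8$, so at most $k/8$ eigenvalues exceed one. Require $D^{1/2}\xi$ to be orthogonal to their eigenvectors.
\end{proof}

\subsection{Inequalities for Objective Functions}

The function $\Phi_p$ is nonincreasing in the semidefinite order, and $\Phi_p(tZ)=\Phi_p(Z)/t$. The next lemma bounds it by a linear function of a single inverse. The Lieb--Thirring inequality was also used for $\Phi_p$ in~\cite{LWZa}.

\begin{lemma}\label{l:obj}
Let $0\le p<\infty$, $r=\max\{p,1\}$, $X\succ0$ and $W_0=X^{-p}/\tr X^{-p}$. Let $Y=X^{-1/2}ZX^{-1/2}$, and suppose that $M=I+r(Y-I)\succ0$. Then
\[
\big(\Phi_p(Z)/\Phi_p(X)\big)^r\le\inner{W_0}{M^{-1}}.
\]
\end{lemma}
\begin{proof}
Note that $Y\succ0$. For $p\ge1$, the Lieb--Thirring inequality~\cite{LT} states that $\tr(B^{1/2}AB^{1/2})^p\le\tr(B^pA^p)$ for $A,B\succeq0$. It gives $\tr Z^{-p}\le\inner{X^{-p}}{Y^{-p}}$. Bernoulli's inequality $y^p\ge1+p(y-1)$, applied to the eigenvalues of $Y$, gives $Y^{-p}\preceq M^{-1}$.

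For $0<p<1$ we have $M=Y$. Work in a basis where $X$ is diagonal. Two applications of Jensen's inequality give
\[
\frac{\tr Z^{-p}}{\tr X^{-p}}\le\frac{\sum_l((Z^{-1})_{ll})^p}{\tr X^{-p}}=\sum_l(W_0)_{ll}\,((Y^{-1})_{ll})^p\le\inner{W_0}{Y^{-1}}^p .
\]
For $p=0$ the claim is the AM--GM inequality $\det(Y^{-1})^{1/d}\le\frac1d\tr Y^{-1}$.
\end{proof}

We compare a local optimum with a fractional solution as follows.

\begin{lemma}\label{l:thr}
Let $|S|=b$ and $\theta\ge0$, and suppose that $g_j\le\theta$ for all $j\notin S$. If $x\in[0,1]^n$ and $\sum_ix_i\le b$, then $\sum_ix_ig_i\le\sum_{i\in S}\max\{g_i,\theta\}$.
\end{lemma}
\begin{proof}
We have $\sum_ix_ig_i\le b\theta+\sum_ix_i(g_i-\theta)\le b\theta+\sum_{i\in S}\max\{g_i-\theta,0\}$.
\end{proof}

\section{Combinatorial Algorithms}

In this section the constraint is $|S|\le b$, and we may assume $n>b$. An \emph{exchange} replaces $S$ by $S'=S-i+j$ with $i\in S$ and $j\notin S$. We write $Z=Z_S$, and $X=\sum_ix_iu_iu_i^\top$ denotes any feasible fractional solution. For rational input, the logarithms of the eigenvalues of any nonsingular $Z_S$ are bounded in absolute value by a polynomial in the input size. This will bound the number of exchanges.

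\subsection{Combinatorial Local Search Algorithm for A-Design}

\begin{framed}
\noindent{\bf Regularized Exchange Method}
\begin{enumerate}
\item Set $\eta=\frac{2(1+\delta)}{b-4d}$ and $\Psi(S)=\log\tr Z_S^{-1}-\eta\log\det Z_S$, with $\Psi(S)=\infty$ if $Z_S$ is singular.
\item Start from any $S$ with $|S|=b$ and $Z_S\succ0$.
\item While some exchange lowers $\Psi$ by more than $\delta/b$, perform it. Then return $S$.
\end{enumerate}
\end{framed}

For the current set, define
\[
\tau_i=u_i^\top Z^{-1}u_i,\qquad\sigma_i=\frac{u_i^\top Z^{-2}u_i}{\tr Z^{-1}},\qquad a_i=\sigma_i+\eta\tau_i .
\]
Then $\sum_{i\in S}\tau_i=d$ and $\sum_{i\in S}\sigma_i=1$. For $\eta=0$, the next lemma is the exchange bound used in~\cite{AZLSW,LZb}.

\begin{lemma}[Loss and Gain]\label{l:lg}
If $\tau_i<\frac12$, then $\displaystyle\Psi(S-i+j)-\Psi(S)\le\frac{a_i}{1-2\tau_i}-\frac{a_j}{1+2\tau_j}$.
\end{lemma}
\begin{proof}
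The new matrix $Z'$ is the average of the positive definite matrices $Z-2u_iu_i^\top$ and $Z+2u_ju_j^\top$. Convexity of the trace of the inverse and~\eqref{eq:sm} give
\[
\log\frac{\tr Z'^{-1}}{\tr Z^{-1}}\le\frac{\tr Z'^{-1}}{\tr Z^{-1}}-1\le\frac{\sigma_i}{1-2\tau_i}-\frac{\sigma_j}{1+2\tau_j}.
\]
Concavity of $\log\det$ and the inequality $\log(1+t)\ge t/(1+t)$ give
\[
\log\frac{\det Z'}{\det Z}\ge\frac12\log(1-2\tau_i)+\frac12\log(1+2\tau_j)\ge\frac{\tau_j}{1+2\tau_j}-\frac{\tau_i}{1-2\tau_i}.
\]
Subtract $\eta$ times the second inequality from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Let $S$ be the returned set, and put $\theta=\max_{j\notin S}a_j/(1+2\tau_j)\ge0$. Every $i\in S$ satisfies
\begin{equation}\label{eq:Aloc}
a_i\ge\theta(1-2\tau_i)-\delta/b .
\end{equation}
For $\tau_i<\frac12$ this follows from Lemma~\ref{l:lg} and the stopping rule. For $\tau_i\ge\frac12$ the right side is negative. Summing over $S$ and using the choice of $\eta$, we get
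\[
\theta(b-2d)\le1+\delta+\eta d=\frac\eta2(b-2d).
\]
Hence $2\theta\le\eta$. For $j\notin S$ this gives $\sigma_j\le\theta+(2\theta-\eta)\tau_j\le\theta$, however large $\tau_j$ is. For $i\in S$, it turns~\eqref{eq:Aloc} into $\theta\le\sigma_i+2\eta\tau_i+\delta/b$. By Lemma~\ref{l:thr},
\[
\frac{\inner X{Z^{-2}}}{\tr Z^{-1}}=\sum_ix_i\sigma_i\le1+2\eta d+\delta=(1+\delta)\frac b{b-4d}.
\]
Cauchy--Schwarz, applied to $X^{-1/2}$ and $X^{1/2}Z^{-1}$, gives $(\tr Z^{-1})^2\le\tr X^{-1}\cdot\inner X{Z^{-2}}$. So the left side is at least $\tr Z^{-1}/\tr X^{-1}$, which proves the guarantee. For the last claim of the theorem, take $\delta=\eps/3$.

Each exchange lowers $\Psi$ by more than $\delta/b$, and $|\Psi|$ is polynomially bounded because $\eta\le4$. This bounds the running time.
\end{proof}

\subsection{Combinatorial Local Search Algorithm for E-Design}

Let $T=\sqrt{(b+1)(d-1)}$. Since $b>d\ge2$, we have $d\le T<b+1$.

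\begin{framed}
\noindent{\bf Shifted Exchange Method}
\begin{enumerate}
\item Start from any $S$ with $|S|=b$ and $Z_S\succ0$.
\item Find the unique $\ell\in[0,\lambda_{\min}(Z_S))$ with $\ell\cdot\tr(Z_S-\ell I)^{-1}=T-d$.
\item If some exchange has $\det(Z_{S'}-\ell I)>(1+b^{-2})\det(Z_S-\ell I)$, perform it and go to Step 2. Otherwise return $S$.
\end{enumerate}
\end{framed}

Write $R=(Z-\ell I)^{-1}$. Step 2 ensures that $\inner ZR=d+\ell\tr R=T$.

\begin{lemma}[Local Optimum]\label{l:Eloc}
When the algorithm stops, $\displaystyle\inner XR\le\frac{(b+1)T}{b+1-T}$.
\end{lemma}
\begin{proof}
Put $\tau_{ij}=u_i^\top Ru_j$ and $\tau_i=\tau_{ii}$. Fix $j\notin S$ with the largest value $\theta=\tau_j$. By~\eqref{eq:det}, the stopping rule gives, for each $i\in S$,
\[
\theta\le(1+\theta)\tau_i-\tau_{ij}^2+b^{-2}.
\]
The right side is also at least $\tau_i$, because $\tau_{ij}^2\le\theta\tau_i$. Next, $\sum_{i\in S}\tau_i=T$, and $\sum_{i\in S}\tau_{ij}^2=u_j^\top RZRu_j\ge\theta$ because $Z\succeq R^{-1}$. Therefore $G=\sum_{i\in S}\max\{\tau_i,\theta\}$ satisfies
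\[
G\le T+(T-1)\theta+\frac1b\le T+(T-1)\frac Gb+\frac1b .
\]
So $G\le(bT+1)/(b+1-T)$. Finally, $\inner XR\le G$ by Lemma~\ref{l:thr}, and $T\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E}]
Since $\tr R\ge1/(\lambda_{\min}(Z)-\ell)$, we have $\lambda_{\min}(Z)\tr R\ge T-d+1$. Also $\lambda_{\min}(X)\tr R\le\inner XR$. By Lemma~\ref{l:Eloc},
\[
\lambda_{\min}(Z)\ge\Big(1-\frac{d-1}T\Big)\Big(1-\frac T{b+1}\Big)\lambda_{\min}(X)=\Big(1-\sqrt{\tfrac{d-1}{b+1}}\Big)^2\lambda_{\min}(X).
\]

For the running time, consider $f(S,\ell)=\ell^{T-d}\det(Z_S-\ell I)$, with $0^0=1$. It is log-concave in $\ell$ on $[0,\lambda_{\min}(Z_S))$, and Step 2 chooses its maximizer. After an exchange, $Z_{S'}-\ell I$ has at most one nonpositive eigenvalue and has positive determinant, so it is positive definite. The old $\ell$ is thus still admissible, and each iteration multiplies $f$ by at least $1+b^{-2}$. Initially $f\ge(\lambda_{\min}(Z_S)/2)^T$, and always $f\le\lambda_{\max}(Z_{[n]})^T$. Hence the number of iterations is polynomial.
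\end{proof}

\section{Optimal Design with Knapsack Constraints}

We derive Theorem~\ref{t:main} from a general rounding theorem. Its input consists of nonzero vectors $v_1,\dots,v_n\in\R^d$, a point $x\in[0,1]^n$, a matrix $W\succeq0$, and rows $c_1,\dots,c_m\in[-1,1]^n$ with at most $\Delta$ nonzero entries in each column. Define
\[
M(y)=I+\sum_i(y_i-x_i)v_iv_i^\top,\qquad
\norm w_c=\max_j|\inner{c_j}w|,\qquad
V(y)=\max_j\sum_ic_j(i)^2y_i(1-y_i).
\]

\begin{theorem}\label{t:round}
For any $\lambda\in(0,\frac1{16}]$, a deterministic polynomial time algorithm finds $z\in\{0,1\}^n$ such that $M(z)\succ0$ and
\[
\inner W{M(z)^{-1}-I}+\norm{z-x}_c\le32\sum_ix_i\norm{v_i}_2^2+O\Big(\min\Big\{\sqrt m,\ \Delta,\ \lambda V(x)+\frac{\log(2+\lambda^2m)}\lambda\Big\}\Big).
\]
\end{theorem}

The right side does not depend on $W$, so we may scale $W$ freely later. The algorithm uses the potential
\[
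P(y)=\inner{W_y}{M(y)^{-1}},\qquad\text{where}\quad W_y=W+32\sum_iy_i(1-y_i)v_iv_i^\top .
\]
Let $F=\{i:0<y_i<1\}$, and identify $\R^F$ with the vectors supported on $F$. The step size is $\delta=\delta_0/n^3$ for a small absolute constant $\delta_0>0$.

\begin{framed}
\noindent{\bf Deterministic Rounding Algorithm}
\begin{enumerate}
\item Set $y\gets x$.
\item While $|F|>256$, perform the first of the following moves that is available.
\begin{enumerate}
\item \emph{Jump:} Set one $y_i$ with $i\in F$ to $0$ or $1$, provided that $M(y)$ stays positive definite and $P$ falls by at least the distance moved.
\item \emph{Snap:} If some $y_i$ with $i\in F$ is at distance at most $\delta$ from $0$ or $1$, move it there.
\item \emph{Walk:} Choose a unit vector $\xi\in H_P\cap H_c$ orthogonal to $y$, and set $y\gets y+\delta\xi$. The subspaces $H_P,H_c\subseteq\R^F$ are given by Lemmas~\ref{l:walk} and~\ref{l:disc}.
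\end{enumerate}
\item Raise the remaining fractional coordinates to $1$, and return $z=y$.
\end{enumerate}
\end{framed}

\subsubsection*{Intuition and Proof Outline}

Jumps ignore the linear constraints, but their total length is charged to $P$. When no jump is available, every fractional vector has a small influence on $P$. The concave terms $y_i(1-y_i)$ then outweigh the convexity of the inverse on most of $\R^F$, which leaves room to control the constraints. Section~\ref{ss:pot} treats the potential and Section~\ref{ss:con} treats the constraints. Section~\ref{ss:main} combines them, and Section~\ref{ss:gap} proves the lower bound.

We first record two simple facts. The codimensions of $H_P$ and $H_c$ will be at most $|F|/8+1$ and $|F|/4+1$, so the vector $\xi$ exists. A walk step keeps the coordinates of $F$ in $(0,1)$ and raises $\norm y_2^2$ by $\delta^2$. There are at most $n$ other moves, and each lowers $\norm y_2^2\in[0,n]$ by at most one. Hence
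\begin{equation}\label{eq:steps}
\text{there are at most $2n/\delta^2$ walk steps.}
\end{equation}

\subsection{Analysis of the Potential}\label{ss:pot}

Fix $y\in[0,1]^n$ with $M(y)\succ0$, and let $R=M(y)^{-1}$. For $i,j\in F$, put
\[
\tau_{ij}=v_i^\top Rv_j,\qquad\sigma_{ij}=v_i^\top RW_yRv_j,\qquad\tau_i=\tau_{ii},\qquad\sigma_i=\sigma_{ii}.
\]
The matrices $\tau=(\tau_{ij})$ and $\sigma=(\sigma_{ij})$ are positive semidefinite.

\begin{lemma}[Jump]\label{l:jump}
Let $i\in F$.
\begin{enumerate}
\item[(i)] Raising $y_i$ to $1$ keeps $M(y)\succ0$ and does not increase $P$.
\item[(ii)] If no jump is available for $i$, then $\sigma_i+32\tau_i\le4$. Moreover, lowering $y_i$ to $0$ keeps $M(y)\succ0$ and increases $P$ by at most $2y_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $1+t\tau_i>0$. By~\eqref{eq:sm}, adding $t$ to $y_i$ changes $P$ by
\[
\frac{-t\sigma_i+32\big(t(1-2y_i)-t^2\big)\tau_i}{1+t\tau_i}.
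\]
For $t=1-y_i$ and $t=-y_i$, this equals respectively
\begin{equation}\label{eq:ends}
-(1-y_i)\cdot\frac{\sigma_i+32y_i\tau_i}{1+(1-y_i)\tau_i}
\qquad\text{and}\qquad
-y_i\cdot\frac{32(1-y_i)\tau_i-\sigma_i}{1-y_i\tau_i}.
\end{equation}
The first expression proves (i). If the jump to $1$ is unavailable, then
\begin{equation}\label{eq:up}
\sigma_i+32y_i\tau_i<1+(1-y_i)\tau_i .
\end{equation}
Since $W_y\succeq32y_i(1-y_i)v_iv_i^\top$, we have $\sigma_i\ge32y_i(1-y_i)\tau_i^2$. So the left side of~\eqref{eq:up} is at least $32y_i\tau_i(1+(1-y_i)\tau_i)$, and $y_i\tau_i<1/32$. In particular, lowering $y_i$ to $0$ keeps $M(y)\succ0$. If this jump is also unavailable, then
\[
32(1-y_i)\tau_i-\sigma_i<1-y_i\tau_i .
\]
Adding this to~\eqref{eq:up} gives $32\tau_i<2+\tau_i$, so $\tau_i<2/31$. Then~\eqref{eq:up} gives $\sigma_i<33/31$. Thus $\sigma_i+32\tau_i<4$, and the second expression in~\eqref{eq:ends} is at most $\frac{33}{29}y_i$.
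\end{proof}

\begin{lemma}[Walk]\label{l:walk}
Suppose that no jump or snap is available. Then one can compute a subspace $H_P\subseteq\R^F$ of codimension at most $|F|/8+1$ such that every unit vector $\xi\in H_P$ satisfies
\[
M(y+\delta\xi)\succ0\qquad\text{and}\qquad P(y+\delta\xi)\le P(y)+O(n^{3/2}\delta^3).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:jump}, $\tau_i\le1/8$ and $\sigma_i\le4$ for all $i\in F$. Put $\tilde v_i=R^{1/2}v_i$, $\tilde W=R^{1/2}W_yR^{1/2}$ and $G=\sum_i\xi_i\tilde v_i\tilde v_i^\top$. Then $\norm G\le\sum_i|\xi_i|\tau_i\le\sqrt n$. Hence $M(y+\delta\xi)\succ0$, and
\begin{align*}
M(y+\delta\xi)^{-1}&=\sum_{k\ge0}(-\delta)^kR^{1/2}G^kR^{1/2},\\
W_{y+\delta\xi}&=W_y+32\delta\sum_i(1-2y_i)\xi_iv_iv_i^\top-32\delta^2\sum_i\xi_i^2v_iv_i^\top .
\end{align*}
So $P(y+\delta\xi)=P(y)+\sum_{k\ge1}(-\delta)^ka_k$, where $a_1$ is linear in $\xi$ and, for $k\ge2$,
\[
a_k=\inner{\tilde W}{G^k}-32\sum_i(1-2y_i)\xi_i\,\tilde v_i^\top G^{k-1}\tilde v_i-32\sum_i\xi_i^2\,\tilde v_i^\top G^{k-2}\tilde v_i .
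\]
We have $\inner{\tilde W}{G^2}=\xi^\top(\tau\circ\sigma)\xi\le\tr(\tau\circ\sigma)\le n$. Since $\pm G^k\preceq\norm G^{k-2}G^2$, it follows that $|a_k|\le65n^{k/2}$. The terms with $k\ge3$ therefore sum to $O(n^{3/2}\delta^3)$.

For the quadratic term, let $K=\tau\circ\tau\succeq0$ and let $E$ be diagonal with $E_{ii}=1-2y_i$. Using $-2\xi^\top EK\xi\le\xi^\top(K+EKE)\xi$, we obtain
\[
a_2=\xi^\top(\tau\circ\sigma)\xi-32\,\xi^\top EK\xi-32\sum_i\tau_i\xi_i^2\le\xi^\top Q\xi-32\sum_i\tau_i\xi_i^2,
\]
where $Q=\tau\circ\sigma+16(K+EKE)\succeq0$. By Lemma~\ref{l:jump}, $Q_{ii}\le\tau_i(\sigma_i+32\tau_i)\le4\tau_i$. Lemma~\ref{l:sub} with $D_{ii}=32\tau_i$ gives a subspace of codimension at most $|F|/8$ on which $a_2\le0$. Let $H_P$ be its intersection with $\{a_1=0\}$.
\end{proof}

\subsection{Analysis of the Linear Constraints}\label{ss:con}

Let $w$ be the sum of all walk steps $\delta\xi$ made by the algorithm.

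\begin{lemma}\label{l:disc}
One can compute subspaces $H_c\subseteq\R^F$ of codimension at most $|F|/4+1$, one for each walk step, so that
\[
\norm w_c=O\Big(\min\Big\{\sqrt m,\ \Delta,\ \lambda V(x)+\frac{\log(2+\lambda^2m)}\lambda\Big\}\Big).
\]
\end{lemma}

We first bound the error over a single phase. Write $\log^+t=\max\{\log t,0\}$.

\begin{lemma}[One Phase]\label{l:phase}
Let $0<\mu\le\frac1{16}$. Consider consecutive iterations that start at a point $y^0$ and all have $|F|>N$. One can compute subspaces $H_c$ of codimension at most $|F|/4+1$ so that the sum $w'$ of the walk steps in these iterations satisfies
\[
\norm{w'}_c\le16\mu V(y^0)+\mu^{-1}\log^+(64m/N).
\]
\end{lemma}
\begin{proof}
Let $w'$ denote the running sum. For each of the $2m$ signed rows $a=\pm c_j$, define a weight and a vector in $\R^F$ by
\[
\omega_a=\exp\Big(\mu\inner a{w'}+16\mu^2\sum_ia_i^2y_i(1-y_i)\Big),\qquad g_a(i)=\mu a_i+16\mu^2a_i^2(1-2y_i).
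\]
Note that $|g_a(i)|\le2\mu|a_i|$. Initially each weight is at most $\omega^0=\exp(16\mu^2V(y^0))$. Jumps and snaps do not increase any weight. A walk step multiplies $\omega_a$ by
\begin{align}
&\exp\Big(\delta\inner{g_a}\xi-16\mu^2\delta^2\sum_ia_i^2\xi_i^2\Big)\label{eq:mult}\\
&\qquad=1+\delta\inner{g_a}\xi+\delta^2\Big(\frac12\inner{g_a}\xi^2-16\mu^2\sum_ia_i^2\xi_i^2\Big)+O(n^{3/2}\delta^3).\notag
\end{align}
Define $H_c$ by three conditions on $\xi$.
\begin{enumerate}
\item It is orthogonal to $g_a$ for the $\lfloor|F|/8\rfloor$ signed rows of largest weight, or for all of them if there are fewer.
\item It is orthogonal to $\sum_a\omega_ag_a$.
\item It lies in the subspace of Lemma~\ref{l:sub} for $Q=\frac12\sum_a\omega_ag_ag_a^\top$ and $D_{ii}=16\mu^2\sum_a\omega_aa_i^2$. That lemma applies because $|g_a(i)|\le2\mu|a_i|$.
\end{enumerate}
The codimension is at most $|F|/4+1$. By conditions 2 and 3, a walk step multiplies the total weight by at most $1+O(n^{3/2}\delta^3)$. By~\eqref{eq:steps}, the product of these factors is $\exp(O(n^{5/2}\delta))\le2$ when $\delta_0$ is small. So the total weight never exceeds $4m\omega^0$.

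By~\eqref{eq:mult}, a row named in condition 1 does not gain weight in that step. Any other row carries at most an $8/|F|$ fraction of the total, so its weight is at most $32m\omega^0/N$, and the step at most doubles it. Hence $e^{\mu\inner a{w'}}\le\omega_a\le\omega^0\max\{1,64m/N\}$ at all times. Take logarithms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:disc}]
We give one rule for each of the three bounds, and use the rule with the smallest bound.

For the bound $\Delta$, let $H_c$ be orthogonal to every row with more than $4\Delta$ nonzero entries in $F$. There are at most $|F|/4$ such rows. Once a row has at most $4\Delta$ nonzero entries in $F$, the later walk steps change each of these coordinates by a net amount of at most one. Thus $\norm w_c\le4\Delta$.

For the other bounds, fix $\mu_0\le\frac1{16}$ and a power of four $N_0\ge256$. Apply Lemma~\ref{l:phase} with $\mu=\mu_0$ while $|F|>N_0$. Then, for $N=N_0/4,N_0/16,\dots,256$, apply it with $\mu=N^{-1/2}$ while $N<|F|\le4N$. Such a phase starts with $V(y^0)\le N$, so it contributes at most $\sqrt N\,(16+\log^+(64m/N))$. Summing over the phases gives
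\[
\norm w_c\le16\mu_0V(x)+\mu_0^{-1}\log^+(64m/N_0)+O\big(\sqrt{N_0}\,\log(2+m/N_0)\big).
\]
Taking $\mu_0=1/(16n)$ and $N_0\in[256m,1024m)$ gives $O(\sqrt m)$, since $V(x)\le n$. Taking $\mu_0=\lambda$ and $N_0\in[\lambda^{-2},4\lambda^{-2})$ gives the third bound.
\end{proof}

\subsection{Main Approximation Results}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{t:round}]
Initially $M(x)=I$, and every move keeps $M(y)\succ0$ by Lemmas~\ref{l:jump} and~\ref{l:walk}. By~\eqref{eq:steps} there are $O(n^7)$ moves, and each takes polynomial time.

Let $J$ be the total length of the jumps, which lower $P$ by at least $J$. The snaps raise $P$ by at most $2n\delta$ in total, and the walk steps by $O(n^{5/2}\delta)$. Step 3 does not raise it. Since $W_z=W$,
\[
\inner W{M(z)^{-1}}+J=P(z)+J\le P(x)+O(1)\le\tr W+32\sum_ix_i\norm{v_i}_2^2+O(1).
\]
The entries of the rows lie in $[-1,1]$, so $\norm{z-x}_c\le J+n\delta+256+\norm w_c$. Combine these two inequalities with Lemma~\ref{l:disc}.
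\end{proof}

It remains to choose the scale of $W$. Theorem~\ref{t:round} allows a large error in the constraints only if the objective improves substantially. Near-optimality of the fractional solution rules this out.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $B=C(qd+\min\{h,\Delta\})/\eps$. Discard zero cost vectors, and rescale each constraint so that $b_j=B$. By assumption, $c_j\in[0,1]^n$. Put
\[
\gamma=\eps/8,\qquad r=\min\{\max\{p,1\},1/\gamma\}\le8q .
\]
Compute a feasible $x^*$ for~\eqref{eq:cp} of value at most $\CP/(1-\gamma)$. Let $x=(1-\gamma)x^*$ and $X=\sum_ix_iu_iu_i^\top$. Then
\begin{equation}\label{eq:start}
\inner{c_j}x\le(1-\gamma)B,\qquad V(x)\le B,\qquad\Phi_p(X)\le\CP/(1-\gamma)^2 .
\end{equation}
We apply Theorem~\ref{t:round} to $v_i=\sqrt r\,X^{-1/2}u_i$, with $W$ specified below. Let $S$ be the support of the output $z$, and let $Z=Z_S$. We have
\[
\sum_ix_i\norm{v_i}_2^2=rd,\qquad M(z)=I+r\big(X^{-1/2}ZX^{-1/2}-I\big).
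\]
Take $\lambda=\alpha\eps$ for a constant $\alpha\le\frac1{16}$. The right side in Theorem~\ref{t:round} is at most $256qd+O(\alpha\eps B+\alpha^{-1}\min\{h,\Delta\})$. Choosing first $\alpha$ small and then $C$ large makes this at most $\gamma B/4$. Writing $t=\norm{z-x}_c/B$, we obtain
\begin{equation}\label{eq:trade}
\inner W{M(z)^{-1}-I}+tB\le\gamma B/4 .
\end{equation}
We claim that $t\le\gamma$ and that $\rho:=\Phi_p(Z)/\Phi_p(X)\le1/(1-\gamma)$. By~\eqref{eq:start}, the claim implies that $S$ is feasible and that $\Phi_p(Z)\le(1-\gamma)^{-3}\CP\le(1+\eps)\CP$.

If $p>1/\gamma$, take $W=0$. Then~\eqref{eq:trade} gives $t\le\gamma$. Since $r=1/\gamma$, the condition $M(z)\succ0$ says that $Z\succ(1-\gamma)X$, which bounds $\rho$.

If $p\le1/\gamma$, then $r=\max\{p,1\}$. Take $W=\frac B{4r}W_0$, with $W_0$ as in Lemma~\ref{l:obj}. That lemma and Bernoulli's inequality give $\inner W{M(z)^{-1}-I}\ge\frac B{4r}(\rho^r-1)\ge\frac B4(\rho-1)$. So~\eqref{eq:trade} implies
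\begin{equation}\label{eq:rho}
\rho\le1+\gamma-4t,
\end{equation}
which bounds $\rho$. Suppose that $t>\gamma$. Then $z/(1+t-\gamma)$ is feasible for~\eqref{eq:cp}, so $\CP\le(1+t-\gamma)\Phi_p(Z)$. By~\eqref{eq:start},
\[
\rho\ge\frac{(1-\gamma)^2}{1+t-\gamma}\ge1-\gamma-t .
\]
Together with~\eqref{eq:rho}, this gives $3t\le2\gamma$, a contradiction.
\end{proof}

\subsection{Integrality Gap Examples}\label{ss:gap}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Let $e_1,\dots,e_d$ be the standard basis. For small $c$ we have $h\ge1$.

\emph{Case 1: $h<d/2$.} Then $d\ge3$, and we use the example of~\cite{NST}. Impose the cardinality constraint $b=\lfloor(d-1)/\eps\rfloor=\Omega((d+h)/\eps)$. The input consists of $Ke_1,\dots,Ke_{d-1}$ and $b$ copies of $e_d$. A nonsingular solution contains all the long vectors, so $\tr Z^{-1}\ge1/(b-d+1)$. A fractional solution may put weight $1/K$ on each long vector and the rest on $e_d$, and then $\tr X^{-1}\to1/b$ as $K\to\infty$. Finally, $b/(b-d+1)>1+\eps$.

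In the other cases all input vectors have unit length. The power mean inequality then gives, for every $p$,
\begin{equation}\label{eq:count}
\Phi_p(Z_S)\ge d/\tr Z_S=d/|S| .
\end{equation}

\emph{Case 2: $h\ge d/2$ and $m<22$.} Here $d+h=O(1)$. Let $b=\lfloor1/(4\eps)\rfloor$, take $b+1$ copies of each basis vector, and use unit costs with budget $b+\frac12$. Then $\CP\le d/(b+\frac12)$, and~\eqref{eq:count} gives a gap of at least $1+2\eps$.

\emph{Case 3: $h\ge d/2$ and $m\ge22$.} Let $s=\lfloor\min\{m/22,\,1/(64\eps^2)\}\rfloor\ge1$, and let $k\ge1$ be the largest integer with $22^ks\le m$. Put $N=ks$ and $L=k\sqrt s/4$, so that $N=4\sqrt sL\le L/(2\eps)$. If the minimum defining $s$ is $m/22$, then $L=\Omega(\sqrt m)$. Otherwise $\sqrt s=\Omega(1/\eps)$ and $k=\Omega(\log(2+\eps^2m))$. In both cases $L=\Omega(h)$.

We use the standard random construction of rows with large discrepancy. A sum of $s$ independent uniform signs has second moment $s$ and fourth moment at most $3s^2$. By the Paley--Zygmund inequality and symmetry, it is at least $\sqrt s/2$ with probability at least $3/32>1/11$. Fix $\chi\in\{\pm1\}^N$ and split $[N]$ into $k$ blocks of size $s$. A uniform $a\in\{\pm1\}^N$ then has $\inner a\chi\ge2L$ with probability at least $11^{-k}$. So $m$ independent rows all fail with probability at most $\exp(-m/11^k)\le\exp(-2^ks)\le e^{-N}$. By a union bound over $\chi$, there are $a_1,\dots,a_m\in\{\pm1\}^N$ with
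\[
\max_j\inner{a_j}\chi\ge2L\qquad\text{for all }\chi\in\{\pm1\}^N .
\]

Let $n$ be the largest multiple of $d$ that is at most $2L/\eps$. For small $c$ we have $d\le2h\le L/\eps$, and hence $n\ge L/\eps\ge2N$. The input has $n/d$ copies of each basis vector. Pad the $a_j$ with zeros to length $n$, and set
\[
x=\tfrac12\mathbf 1,\qquad c_j=\mathbf 1+a_j,\qquad b_j=\inner{c_j}x .
\]
Then $c_j\in[0,2]^n$ and $b_j\ge(n-N)/2\ge n/4=\Omega((d+h)/\eps)$. The point $x$ shows that $\CP\le2d/n$. If $z$ is the indicator of a feasible set $S$, then
\[
\frac n2-|S|=\inner{\mathbf 1}{x-z}\ge\max_j\inner{a_j}{z-x}\ge L\ge\frac{\eps n}2 .
\]
By~\eqref{eq:count}, $\Phi_p(Z_S)\ge\CP/(1-\eps)>(1+\eps)\CP$.
\end{proof}

\section{A-Optimal Design with a Cardinality Constraint}

In this section we prove Theorem~\ref{t:exact}. We assume $n\ge b$ and put $k=b-d+1$. Solve~\eqref{eq:cp}, raise the solution until its sum is $b$, and mix it with the uniform solution. At the cost of a factor $1+O(\delta)$, this gives $x\in[\delta/n,1]^n$ with $\sum_ix_i=b$. Let $X=\sum_ix_iu_iu_i^\top$.

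For positive weights $w$, write $w^I=\prod_{i\in I}w_i$. Let $e_l(w_{-I})$ be the $l$-th elementary symmetric polynomial in the weights outside $I$. Let $G_I$ be the Gram determinant of $(u_i)_{i\in I}$, with $G_\emptyset=1$. Let $E_l(X)$ be the $l$-th elementary symmetric polynomial in the eigenvalues of $X$. Then $\tr X^{-1}=E_{d-1}(X)/E_d(X)$, and the Cauchy--Binet formula gives $E_l(X)=\sum_{|I|=l}x^IG_I$.

\subsection{A Coupling and the Choice of Weights}

We need one result on negative dependence. Suppose that a distribution on subsets of $[n]$ has a real stable generating polynomial, and gives positive probability to sizes $l-1$ and $l$. Borcea, Br\"and\'en and Liggett~\cite[Theorem 4.19]{BBL} proved that its conditioning on size $l$ stochastically dominates its conditioning on size $l-1$. Equivalently, the two can be coupled so that the larger set contains the smaller. The polynomial $\sum_Ix^IG_Iz^I=\det(I+\sum_ix_iz_iu_iu_i^\top)$ is real stable, so we have the following.

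\begin{lemma}[\cite{BBL}]\label{l:couple}
There is a random pair $I\subset J$ with $|I|=d-1$ and $|J|=d$ whose marginal distributions are $x^IG_I/E_{d-1}(X)$ and $x^JG_J/E_d(X)$.
\end{lemma}

Let $A$ be a random $k$-subset of $[n]$, drawn with probability proportional to $w^A$.

\begin{lemma}\label{l:fit}
In time polynomial in $n$ and $1/\delta$, one can find positive weights $w$ such that, for every $(d-1)$-set $I$ and every $i\notin I$,
\[
\Pr[\,i\in A\mid A\cap I=\emptyset\,]\ge(1-\delta)\,kx_i/b .
\]
\end{lemma}
\begin{proof}
We fit the marginals $\pi=kx/b$ by the usual maximum entropy method. Consider
\[
\varphi(\beta)=\log\sum_{|A|=k}\exp\Big(\sum_{i\in A}\beta_i\Big)-\inner\pi\beta .
\]
Since $\pi\in[0,1]^n$ has sum $k$, it is a convex combination of indicators of $k$-sets, and so $\varphi\ge0$. Also $\varphi(0)\le n$. For $w_i=e^{\beta_i}$, the gradient has entries $\Pr[i\in A]-\pi_i$, which can be computed by dynamic programming. The Hessian is the covariance matrix of the indicator of $A$, so its norm is at most $n$. A gradient step with step size $1/n$ therefore lowers $\varphi$ by at least $\norm{\nabla\varphi}_2^2/(2n)$. Within $O(n^2/\zeta^2)$ steps we reach $\norm{\nabla\varphi}_2\le\zeta$. Taking $\zeta=\delta\min_i\pi_i$ gives $\Pr[i\in A]\ge(1-\delta)\pi_i$.

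It remains to show that the conditioning does not lower this probability. With $J=I+i$,
\[
\Pr[\,i\in A\mid A\cap I=\emptyset\,]=\frac{w_i}{w_i+e_k(w_{-J})/e_{k-1}(w_{-J})},
\]
and $\Pr[i\in A]$ is the same expression with $J=\{i\}$. As a function of one variable $t$, the ratio $e_k/e_{k-1}$ has the form $(e_k+te_{k-1})/(e_{k-1}+te_{k-2})$. It is nondecreasing by Newton's inequality $e_{k-1}^2\ge e_ke_{k-2}$. Thus deleting the weights in $I$ does not increase the ratio.
\end{proof}

\subsection{Proof of Theorem~\ref{t:exact}}

Take $w$ from Lemma~\ref{l:fit}, and define $f(I)=(w^I/x^I)\,e_{b-|I|}(w_{-I})$. By the Cauchy--Binet formula,
\[
\sum_{|S|=b}w^SE_l(Z_S)=\sum_{|I|=l}x^IG_I\,f(I)\qquad\text{for }l\in\{d-1,d\}.
\]
If $|I|=d-1$ and $J=I+i$, then
\[
\frac{f(J)}{f(I)}=\frac1{x_i}\cdot\frac{w_i\,e_{k-1}(w_{-J})}{e_k(w_{-I})}=\frac{\Pr[\,i\in A\mid A\cap I=\emptyset\,]}{x_i}\ge(1-\delta)\frac kb .
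\]
Taking expectations over the coupling of Lemma~\ref{l:couple}, we conclude that
\begin{equation}\label{eq:ratio}
\frac{\sum_{|S|=b}w^SE_{d-1}(Z_S)}{\sum_{|S|=b}w^SE_d(Z_S)}
=\frac{E_{d-1}(X)\cdot\mathbb E f(I)}{E_d(X)\cdot\mathbb E f(J)}
\le\frac b{(1-\delta)k}\cdot\tr X^{-1}.
\end{equation}

We find a set by the method of conditional expectations, as in~\cite{NST}. Decide the elements one at a time. Each decision splits both sums in~\eqref{eq:ratio} into two nonnegative parts. One of the two choices has a positive denominator and does not increase the ratio. At the end a single set $S$ remains, and the ratio equals $\tr Z_S^{-1}$.

To compute the sums, let $S_0$ be the chosen elements and $U$ the undecided ones. A determinant is affine in the coefficient of each rank-one term, so
\[
\sum_{S'\subseteq U}t^{|S'|}w^{S'}\det(sI+Z_{S_0\cup S'})
=\prod_{i\in U}(1+tw_i)\cdot\det\Big(sI+Z_{S_0}+\sum_{i\in U}\frac{tw_i}{1+tw_i}u_iu_i^\top\Big).
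\]
Up to the common factor $w^{S_0}$, the two sums are the coefficients of $s\,t^{b-|S_0|}$ and $t^{b-|S_0|}$. They can be found by interpolation. Rescaling $\delta$ by a constant completes the proof. \qed

\end{document}
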